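\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\begin{document}

\title{Tropicalizable vector bundles}
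\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector bundle on a projective variety can be tropicalized, in the sense of
Khan and Maclagan, when it is the restriction of a toric vector bundle under
some embedding into a toric variety.  We show that on a smooth variety the
direct summands of these restrictions include every bundle with an integrable
logarithmic connection in characteristic zero, and a Frobenius pullback of
every vector bundle in positive characteristic.  The power of Frobenius is
bounded in terms of the dimension alone.  We also characterize the
restrictions themselves, and prove that curves are the only smooth complex
projective varieties on which every vector bundle is one.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which vector bundles on a
projective variety come from toric vector bundles.

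Several notions of tropical vector bundle are now available
\cite{All,GUZ,JMT,KaM,KhM}.  Those of Khan and Maclagan \cite{KhM} and of
Kaveh and Manon \cite{KaM} start from Klyachko's description \cite{Kly} of a
toric vector bundle by filtrations of a vector space, and replace the vector
space by a matroid.  Khan and Maclagan pass from toric varieties to an
arbitrary projective variety $Y$ by restriction.  The reach of their theory
is therefore the following class of bundles.

\begin{definition} \label{d:trop}
A vector bundle $E$ on $Y$ is {\em tropicalizable} if $E \cong \mathcal
E|_Y$ for a closed embedding $Y \subseteq X$ into a toric variety and a
toric vector bundle $\mathcal E$ on $X$.  It is {\em transversely
tropicalizable} if, in addition, $X$ can be chosen smooth with $Y$
transverse to all torus orbits.
\end{definition}

They ask which bundles are tropicalizable \cite[Question 8.7]{KhM}.  The
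only general results we know of are in \cite[Remark 8.9]{KhM}: line bundles
are tropicalizable, and, as Brion observed, when $X$ is smooth the Chern
classes of $\mathcal E|_Y$ are polynomials in divisor classes.

Toric vector bundles are given by finitely many subspaces of one vector
space, so one might expect their restrictions to be very special.  Our main
result says that this expectation fails once direct summands are allowed.
From now on $Y$ is a smooth projective variety of dimension $n \geq 1$ over
an algebraically closed field $K$, unless we say otherwise.  We write $J^kE$
for the bundle of $k$-jets of $E$.

\begin{theorem} \label{t:main}
Let $E$ be a vector bundle on $Y$.
\begin{enumerate}
\item \label{i:jets} For $k = 9n^3$ the projection $J^kE \rightarrow E$
  factors through a transversely tropicalizable bundle
  (Theorem~\ref{t:jets}).
\item \label{i:frob} If $K$ has characteristic $p>0$ and $p^e > 9n^3$, then
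  the Frobenius pullback $\Fr^{e*}E$ is a direct summand of a transversely
  tropicalizable bundle (Corollary~\ref{c:frob}).
\item \label{i:flat} If $K$ has characteristic zero, then $E$ is a direct
  summand of a transversely tropicalizable bundle if and only if it is a
  direct summand of a bundle with an integrable logarithmic connection
  (Theorem~\ref{t:flat} and Corollary~\ref{c:flat}).
\end{enumerate}
\end{theorem}

Parts~\ref{i:jets} and~\ref{i:frob} make no assumption on $E$, and in both
the ambient toric variety is a projective space.  In large characteristic a
single Frobenius pullback suffices for all bundles on all smooth projective
$n$-folds.  Part~\ref{i:flat} makes no assumption on the monodromy.  Over
$\CC$ it applies to stable bundles with vanishing Chern classes \cite{UY},
and to Deligne's extension \cite{Del} of any local system on the complement
of a simple normal crossing divisor.

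In parts~\ref{i:frob} and~\ref{i:flat} the bundle that acquires a
tropicalization is a direct sum containing the given one.  The extra summand
cannot be avoided (Example~\ref{e:summandneeded}), and in general neither
can Frobenius (Remark~\ref{r:frobneeded}).  Our second result answers the
question as it was posed, without summands.

\begin{theorem} \label{t:second}
\leavevmode
\begin{enumerate}
\item A vector bundle is tropicalizable if and only if it has a frame in the
  sense of Definition~\ref{d:frame}.  The toric variety can then be chosen
  smooth and projective (Proposition~\ref{p:frames}).
\item \label{i:monodromy} In characteristic zero, a vector bundle is
  transversely tropicalizable if and only if it has an integrable
  logarithmic connection with trivial monodromy
  (Proposition~\ref{p:monodromy}).
\item \label{i:negative} Over $\CC$, every vector bundle on $Y$ is
  tropicalizable if and only if $Y$ is a curve.  If $n \geq 3$ there is a
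  bundle on $Y$, with Chern classes that are polynomials in one divisor
  class, that is not even a direct summand of a tropicalizable bundle
  (Corollary~\ref{c:curves} and Theorems~\ref{t:surfaces}
  and~\ref{t:higher}).
\end{enumerate}
\end{theorem}

The closest earlier work concerns the case that $Y$ is itself toric.  There
Biswas, Mu\~noz, and S\'anchez \cite{BMS} relate equivariant structures to
logarithmic connections along the toric boundary; see \cite{DKP} for
principal bundles and singular toric varieties.
Theorem~\ref{t:second}\eqref{i:monodromy} extends this relation to other
bases.  Theorem~\ref{t:main} is of a different nature, because the toric
bundle has to be constructed, and its rank must in general exceed that of
$E$.

The construction uses the variety $G = \{(t,y) \in T \times Y : ty \in Y\}$,
where $T$ is the torus of $X$.  We show that $E$ is a summand of a
restriction from $X$ as soon as there are linear maps $E_y \rightarrow
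E_{ty}$, algebraic on $G$, that equal the identity at $t=1$.  They do not
have to be invertible or to satisfy a cocycle condition.  Parallel transport
gives such maps formally near $t=1$, and the theorem on formal functions
then gives algebraic ones.  To get by with jets of bounded order we use
Cramer's rule to produce sections of a {\em negative} line bundle on $G$.
This idea is adapted from the construction of negatively twisted symmetric
differentials, as in the work of Brotbek and Deng \cite{BD} and Darondeau
and Rousseau \cite{DR}.

The paper is organized as follows.  Section~\ref{s:background} collects
background on toric vector bundles, transverse embeddings, and connections.
Frames are introduced in Section~\ref{s:frames}.  In Section~\ref{s:summands}
we prove the criterion for summands and apply it to logarithmic connections.
Jets and Frobenius pullbacks are treated in Section~\ref{s:jets}.
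Section~\ref{s:negative} constructs bundles that cannot be tropicalized.

\medskip
\noindent {\bf Notation: } Varieties are irreducible, and toric varieties
are normal.  We write $E_\eta$ for the $K(Y)$-vector space of rational
sections of $E$, and $\ord_C$ for the order of vanishing along a prime
divisor $C$.  We abbreviate ``simple normal crossing'' to snc.  The absolute
Frobenius morphism is $\Fr$.

\section{Background on toric bundles and connections} \label{s:background}

\subsection{Toric vector bundles} \label{ss:klyachko}

Let $X$ be a toric variety with torus $T$, and let $\mathcal E$ be an
equivariant reflexive sheaf of rank $r$ on $X$.  The invariant sections of
$\mathcal E$ over $T$ form an $r$-dimensional vector space $V$.  Each
invariant prime divisor gives a decreasing filtration of $V$ by order of
vanishing.  Conversely, any choice of one finite exhaustive separated
filtration for each ray of the fan defines an equivariant reflexive subsheaf
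of $V \otimes K(X)$.  A basis of $V$ is {\em adapted} to a filtration if
each filtered piece is spanned by basis vectors.

We use three facts from \cite{Kly}.  First, if $\mathcal E$ is locally free,
then on each affine chart $U_\sigma$ it has a basis $\chi^{u_1}v_1, \dots,
\chi^{u_r}v_r$, where the $v_a$ form a basis of $V$ and the $\chi^{u_a}$ are
characters.  Second, if $X$ is smooth, then $\mathcal E$ is locally free on
$U_\sigma$ exactly when the filtrations for the rays of $\sigma$ have a
common adapted basis, and any such basis can be used for the $v_a$.  Third,
a toric vector bundle of rank $r<d$ on $\PP^d$ is a direct sum of toric line
bundles \cite[\S 6.1]{Kly}; see also \cite{Kan}.

\subsection{Transverse embeddings} \label{ss:transverse}

A closed embedding $Y \subseteq X$ into a smooth toric variety is {\em
transverse} if $Y$ is transverse to every orbit.  This means that at each $y
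\in Y$ the local equations of the invariant prime divisors through $y$
restrict to part of a system of local coordinates on $Y$.  Equivalently, the
multiplication map $\mu \colon T \times Y \rightarrow X$ is smooth, as for
the sch\"on varieties of Tevelev \cite{Tev}.  In this case $Y \setminus T$
is an snc divisor.  For an equivariant coherent sheaf $\mathcal F$ on $X$ we
have
\begin{equation} \label{eqtn:descent}
\mu^*\mathcal F \cong \pr_Y^*(\mathcal F|_Y),
\end{equation}
so restriction to a transverse $Y$ is an exact functor on equivariant
sheaves.

The next lemma is a standard construction; compare \cite{LQ}.

\begin{lemma} \label{l:embedding}
Let $D_1,\dots,D_s$ be distinct prime divisors on $Y$.  There is a closed
embedding of $Y$ into a smooth projective toric variety $X$, meeting $T$,
such that each $D_i$ is the restriction of an invariant prime divisor of
$X$.  If $\sum D_i$ is snc, the embedding can be chosen transverse.
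\end{lemma}

\begin{proof}
Choose a line bundle $A$ such that $A$ and all $A(D_i)$ are very ample.
General bases of their spaces of sections embed $Y$ into a product $P$ of
$s+1$ projective spaces, and $\cO_Y(D_i)$ is the restriction of a line
bundle $\mathcal L_i$ on $P$.  The canonical sections of the $\cO_Y(D_i)$
lift the embedding to the total space of $\bigoplus \mathcal L_i$.  This is
open in the fiber product $X$ of the bundles $\PP(\cO \oplus \mathcal L_i)$
over $P$.  The invariant prime divisors of $X$ that meet $Y$ restrict to the
$D_i$ and to general members of very ample linear systems.  The last claim
now follows from Bertini's theorem.
\end{proof}

\subsection{Logarithmic connections}

A connection $\nabla$ on $E_\eta$ has a {\em logarithmic pole} along a prime
divisor $C$ if its matrix, in a basis of $E$ at the generic point of $C$,
has the form $A + B\,dz/z$.  Here $z$ is a local equation of $C$, and $A$
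and $B$ are regular matrices of forms and of functions respectively.  The
{\em residue} is the endomorphism $B|_C$ of the generic fiber of $E|_C$.  It
does not depend on the choices, and it vanishes exactly when $\nabla$ is
regular at the generic point of $C$.

An {\em integrable logarithmic connection} is a flat connection $E
\rightarrow \Omega^1_Y(\log D) \otimes E$ for some snc divisor $D$, possibly
empty.  It has {\em trivial monodromy} if $E_\eta$ is spanned by horizontal
sections.  Over $\CC$ this agrees with the topological notion \cite{Del}.

\section{Frames of vector bundles} \label{s:frames}

In this section we describe tropicalizable bundles without reference to an
ambient variety.

\begin{definition} \label{d:frame}
A {\em frame} of a rank-$r$ vector bundle $E$ on $Y$ is an $r$-dimensional
$K$-subspace $V \subseteq E_\eta$ with the following property.  For every $y
\in Y$ there are a basis $v_1,\dots,v_r$ of $V$ and $g_1,\dots,g_r \in
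K(Y)^*$ such that $g_1v_1,\dots,g_rv_r$ is a basis of $E$ near $y$.
\end{definition}

A frame carries a filtration $V^C(j) = \{ v \in V : \ord_C v \geq j \}$ for
each prime divisor $C$.  For all but finitely many $C$ it is {\em trivial},
meaning that every nonzero $v$ has order zero.  If $y \in C$, then with the
notation of Definition~\ref{d:frame} we have
\begin{equation} \label{eqtn:order}
\ord_C\Big(\sum c_a v_a\Big) = \min \{ -\ord_C g_a : c_a \neq 0 \},
\end{equation}
so the basis $v_1,\dots,v_r$ is adapted to $V^C$.

\begin{proposition} \label{p:frames}
The following are equivalent for a vector bundle $E$ on $Y$:
\begin{enumerate}
\item $E$ is the pullback of a toric vector bundle under a morphism from $Y$
  to a toric variety;
\item $E$ has a frame;
\item $E$ is the restriction of a toric vector bundle under a closed
  embedding into a smooth projective toric variety.
\end{enumerate}
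\end{proposition}

\begin{proof}
Clearly (3) implies (1).  Assume (1).  The closure of the orbit containing
the image of the generic point of $Y$ is a toric variety for a subtorus of
$T$, so we may assume that the image of $Y$ meets $T$.  By
\S\ref{ss:klyachko} the invariant sections over $T$ then pull back to a
frame, with the $g_a$ the pullbacks of characters.

Now let $V$ be a frame.  Apply Lemma~\ref{l:embedding} to the divisors $D_i$
with nontrivial filtration.  Assign $V^{D_i}$ to the corresponding ray, and
the trivial filtration to the other rays.  This defines an equivariant
reflexive sheaf $\mathcal E$ on $X$.  Let $y \in Y$ lie in the orbit of the
cone $\sigma$.  By \eqref{eqtn:order} the basis $v_1,\dots,v_r$ at $y$ is
adapted to the filtrations for all rays of $\sigma$.  Thus $\mathcal E$ has
a basis $\chi^{u_a}v_a$ on $U_\sigma$, and $\chi^{u_a}|_Y$ has the same
divisor as $g_a$ near $y$.  So $\mathcal E$ is locally free on an invariant
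open set $X_0 \supseteq Y$, and $\mathcal E|_Y = E$.

Finally, a twist of $\mathcal E$ by an equivariant line bundle is generated
by its global sections.  These define an equivariant rational map from $X$
to a Grassmannian that is regular on $X_0$.  The normalized closure of its
graph is a projective toric variety containing $X_0$.  It has a projective
toric resolution that is an isomorphism over $X_0$ \cite[\S 11.1]{CLS}.
Pulling back the universal quotient bundle and undoing the twist extends
$\mathcal E|_{X_0}$ to this resolution.
\end{proof}

In particular singular toric varieties give no new bundles, so Brion's
obstruction applies to all tropicalizable bundles on $Y$.

\begin{corollary} \label{c:curves}
Every vector bundle on a smooth projective curve is tropicalizable.
\end{corollary}

\begin{proof}
Having a frame is unaffected by tensoring with a line bundle, so we may
assume that $E$ is globally generated.  On a curve $r+1$ general sections
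then generate $E$, so $E$ is a pullback of the universal quotient bundle
$T_{\PP^r}(-1)$.  This bundle is toric.
\end{proof}

Given a frame $V$, let $\nabla_V$ be the flat connection on $E_\eta = V
\otimes K(Y)$ for which $V$ is horizontal.

\begin{lemma} \label{l:residue}
The connection $\nabla_V$ has a logarithmic pole along every prime divisor
$C$, and its residue extends to an endomorphism of $E|_C$ on all of $C$.
\end{lemma}

\begin{proof}
Near any $y \in C$, in the basis $g_av_a$, the matrix of $\nabla_V$ is
diagonal with entries $\dlog g_a$.  The residue is then the constant diagonal
matrix with entries $\ord_C g_a$, which is regular at $y$.
\end{proof}

\begin{proposition} \label{p:monodromy}
In characteristic zero, $E$ is transversely tropicalizable if and only if it
has an integrable logarithmic connection with trivial monodromy.
\end{proposition}

\begin{proof}
If $E = \mathcal E|_Y$ for a transverse embedding, the $g_a$ can be taken to
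be characters.  Then $\nabla_V$ is logarithmic along the snc divisor $Y
\setminus T$.

Conversely, let $\nabla$ be such a connection with poles on $D$, and let $V$
be its space of horizontal rational sections, so $E_\eta = V \otimes K(Y)$.
Fix a prime divisor $C$, and choose a basis $v_a$ of $V$ adapted to the
filtration by $\ord_C$.  Let $z_1,\dots,z_n$ be local coordinates at a
general point of $C = \{z_1=0\}$, and set $j_a = \ord_C v_a$ and $e_a =
z_1^{-j_a}v_a$.  We claim that the $e_a$ are a basis of $E$ at the generic
point of $C$.  The vector $e_a|_C$ is an eigenvector of the residue with
eigenvalue $-j_a$, so it suffices to consider the $e_a$ with a fixed value
of $j_a$.  Their restrictions to $C$ are linearly independent over $K$,
since the basis is adapted.  They are also horizontal for the connection on
the generic fiber of $E|_C$ given by $\nabla_{\partial/\partial z_2}, \dots,
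\nabla_{\partial/\partial z_n}$.  The field of constants of $K(C)$ is $K$,
so they are independent over $K(C)$.  This proves the claim, and shows that
all $j_a$ vanish when $C \not\subseteq D$.

Apply Lemma~\ref{l:embedding} to $D$, and let $\mathcal E$ be the
equivariant reflexive sheaf defined by these filtrations.  Since $\mu$ is
smooth, \eqref{eqtn:descent} shows that $\mathcal E|_Y$ is reflexive.  By
the claim it agrees with $E$ in codimension one, so it equals $E$.  Using
\eqref{eqtn:descent} again, $\mathcal E$ is locally free on the invariant
open set $TY$.
\end{proof}

\begin{corollary} \label{c:lowrank}
Suppose that every prime divisor on $Y$ is ample.  Then a tropicalizable
bundle of rank $r<n$ is a direct sum of line bundles.
\end{corollary}

\begin{proof}
Let $V$ be a frame.  Any $n$ prime divisors have a common point, so by
\eqref{eqtn:order} their filtrations have a common adapted basis.  A minimal
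family of the $V^C$ with no common adapted basis would thus have $d+1$
members for some $d \geq n > r$.  It would define a toric bundle of rank $r$
on $\PP^d$ that is not a sum of toric line bundles, contrary to
\S\ref{ss:klyachko}.  So one basis $v_a$ is adapted to all $V^C$.  The map
$\bigoplus_a \cO_Y(\sum_C \ord_C(v_a)\, C) \rightarrow E$ given by the $v_a$
is then an isomorphism in codimension one, and hence everywhere.
\end{proof}

\begin{example} \label{e:summandneeded}
The following bundles are not tropicalizable, although
Theorem~\ref{t:main} exhibits them as summands of tropicalizable bundles.
\begin{enumerate}
\item The symmetric group $S_3$ acts freely on some smooth complex complete
  intersection threefold \cite{Ser}.  The quotient has Picard number one.
  The two-dimensional irreducible representation of $S_3$ defines a flat
  bundle on it whose only endomorphisms are scalars, so
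  Corollary~\ref{c:lowrank} applies.
\item Let $E$ be a null correlation bundle on $\PP^3$ in characteristic $p$,
  and let $e \gg 0$.  Then $\Fr^{e*}E$ has rank two, $c_1=0$, and $c_2 =
  p^{2e} > 0$.  It is therefore not a sum of line bundles, and
  Corollary~\ref{c:lowrank} applies again.
\end{enumerate}
\end{example}

\section{Summands of tropicalizable bundles} \label{s:summands}

In this section we give a criterion for a morphism of bundles on $Y$ to
factor through a toric vector bundle, and prove
Theorem~\ref{t:main}\eqref{i:flat}.

\subsection{The factorization criterion}

Fix a transverse embedding $Y \subseteq X$ with $X$ projective.  We first
show that equivariant coherent sheaves can be replaced by vector bundles.

\begin{lemma} \label{l:lifting}
Let $\mathcal F$ be an equivariant coherent sheaf on $X$, and let $F$ be a
vector bundle on $Y$.  There is an equivariant morphism $\mathcal V
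\rightarrow \mathcal F$ from a toric vector bundle such that every morphism
$F \rightarrow \mathcal F|_Y$ lifts to $\mathcal V|_Y$.
\end{lemma}

\begin{proof}
Choose a finite resolution $\mathcal P^\bullet \rightarrow \mathcal F$ by
toric vector bundles.  Choose an ample equivariant line bundle $\cO_X(1)$
and eigensections generating it.  The Koszul complex on their $m$th powers
is an equivariant exact sequence
\[ 0 \rightarrow \cO_X \rightarrow \mathcal Q^0 \rightarrow \dots
\rightarrow \mathcal Q^N \rightarrow 0, \]
where $\mathcal Q^j$ is a sum of copies of $\cO_X((j+1)m)$ with various
linearizations.  Then $\mathcal C^\bullet = \mathcal P^\bullet \otimes
\mathcal Q^\bullet$ is a bounded complex of toric vector bundles whose only
cohomology is $\mathcal F$, in degree zero.  Since it is exact in positive
degrees, $\mathcal V = \ker(\mathcal C^0 \rightarrow \mathcal C^1)$ is a
toric vector bundle, and it maps onto $\mathcal F$.

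For $m \gg 0$ Serre vanishing gives $H^i(Y, F^\vee \otimes \mathcal C^j|_Y)
= 0$ for all $i>0$ and all $j$.  As restriction to $Y$ is exact, it follows
that $\Hom(F,\mathcal F|_Y)$ is the degree zero cohomology of the complex
$\Hom(F, \mathcal C^\bullet|_Y)$.  The cocycles of degree zero in this
complex are the morphisms $F \rightarrow \mathcal V|_Y$.
\end{proof}

Define the closed subscheme
\[ G = \mu^{-1}(Y) = \{ (t,y) \in T \times Y : ty \in Y \}, \]
with maps $\alpha, \beta \colon G \rightarrow Y$ and $\varepsilon \colon Y
\rightarrow G$ given by
\[ \alpha(t,y) = y, \qquad \beta(t,y) = ty, \qquad \varepsilon(y) = (1,y). \]
The map $\beta$ is a base change of $\mu$, and the involution $(t,y) \mapsto
(t^{-1},ty)$ exchanges it with $\alpha$.  So both are smooth of relative
dimension $n$, and $G$ is smooth of dimension $2n$.  The projection $G
\rightarrow T$ is projective, and its scheme-theoretic fiber over $1$ is
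$\varepsilon(Y)$.

\begin{proposition} \label{p:criterion}
A morphism $u \colon F \rightarrow E$ of vector bundles on $Y$ factors
through the restriction of a toric vector bundle on $X$ if and only if there
is a morphism $\kappa \colon \alpha^*F \rightarrow \beta^*E$ on $G$ with
$\varepsilon^*\kappa = u$.
\end{proposition}

\begin{proof}
The equivariant structure of a toric bundle $\mathcal V$ gives an
isomorphism $\alpha^*(\mathcal V|_Y) \cong \beta^*(\mathcal V|_Y)$ that is
the identity at $t=1$.  This proves the ``only if'' direction.

For the converse let $\nu \colon T \times Y \rightarrow X$ be the map
$\nu(t,x) = t^{-1}x$.  It is affine, and it is equivariant when $t' \in T$
acts by $(t,x) \mapsto (t/t',x)$.  Thus $\mathcal W = \nu_*\pr_Y^*E$ is an
equivariant quasicoherent sheaf on $X$.  The map $(t,y) \mapsto (t,ty)$
identifies $G$ with $\nu^{-1}(Y)$, and under it $\nu$ becomes $\alpha$ and
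$\pr_Y$ becomes $\beta$.  Affine base change gives $\mathcal W|_Y =
\alpha_*\beta^*E$.  By adjunction $\kappa$ is a morphism $F \rightarrow
\mathcal W|_Y$, and its composite with $\varepsilon^* \colon
\alpha_*\beta^*E \rightarrow E$ is $u$.

The sheaf $\mathcal W$ is the filtered union of its equivariant coherent
subsheaves.  Hence $F \rightarrow \mathcal W|_Y$ factors through $\mathcal
F|_Y$ for one such subsheaf $\mathcal F$.  Now apply Lemma~\ref{l:lifting}.
\end{proof}

\begin{remark}
In the language of stacks $G = Y \times_{[X/T]} Y$, and $\mathcal W$ is the
pushforward of $E$ to $[X/T]$.  Subbundles of such pushforwards are used by
Battistella, Carocci, and Wise \cite{BCW} to describe linear series on
logarithmic curves.  The formal step in the next proof is the familiar
passage from integrable logarithmic connections to stratifications; compare
\cite[\S 6]{Kat}.
\end{remark}

\subsection{Bundles with a logarithmic connection}

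\begin{theorem} \label{t:flat}
In characteristic zero, every vector bundle $E$ with an integrable
logarithmic connection is a direct summand of a transversely tropicalizable
bundle.
\end{theorem}

\begin{proof}
Let $\nabla$ be the connection, with poles on $D = \sum D_i$.  Choose a
transverse embedding as in Lemma~\ref{l:embedding}.  Each $D_i$ is the
restriction of a $T$-invariant divisor, so $\alpha^*D_i = \beta^*D_i$ on
$G$.  If $f$ is a local equation for $D_i$, then locally on $G$ we thus have
$\beta^*f = h \cdot \alpha^*f'$, with $h$ a unit and $f'$ another local
equation for $D_i$.  Relative to $\alpha$ the form $\beta^*\dlog f$ equals
$\dlog h$, which has no pole.  So $\beta^*\nabla$ induces a {\em regular}
integrable connection on $\beta^*E$ relative to the smooth map $\alpha$.

Let $\widehat G$ be the completion of $G$ along the section $\varepsilon$ of
$\alpha$.  Locally on $Y$ its structure sheaf is $\cO_Y[[w_1,\dots,w_n]]$.
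Since $K$ has characteristic zero, each local section of $E =
\varepsilon^*\beta^*E$ has a unique horizontal extension to $\widehat G$.
It is obtained from any extension $e$ by Taylor's formula
$\sum_{\mathbf a} (-w)^{\mathbf a}\, \nabla_{\partial/\partial w}^{\mathbf
a}(e)/\mathbf a!$.  By uniqueness these extensions are $\cO_Y$-linear and
glue.  They give a morphism $\widehat\kappa \colon \alpha^*E \rightarrow
\beta^*E$ on $\widehat G$ with $\varepsilon^*\widehat\kappa = \mathrm{id}_E$.

Set $M = \Hom_G(\alpha^*E,\beta^*E)$, and let $\mathfrak m \subseteq K[T]$
be the ideal of $1$.  The map $G \rightarrow T$ is projective with fiber
$\varepsilon(Y)$ over $1$.  So $M$ is a finite $K[T]$-module, and by the
theorem on formal functions \cite[III.11.1]{Har} $\widehat\kappa$ is an
element of its $\mathfrak m$-adic completion $\widehat M$.  Choose $\kappa
\in M$ congruent to $\widehat\kappa$ modulo $\mathfrak m\widehat M$.  Then
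$\varepsilon^*\kappa = \mathrm{id}_E$.  By Proposition~\ref{p:criterion} the
identity of $E$ factors through the restriction of a toric vector bundle.
\end{proof}

\begin{corollary} \label{c:flat}
Let $K$ have characteristic zero, and let $E$ be a vector bundle on $Y$.
\begin{enumerate}
\item $E$ is a summand of a transversely tropicalizable bundle if and only
  if it is a summand of a bundle with an integrable logarithmic connection.
\item $E$ is a summand of a tropicalizable bundle if and only if it is a
  summand of $\phi^*E'$, where $\phi \colon Y \rightarrow Y'$ is a morphism
  to a smooth projective variety and $E'$ has an integrable logarithmic
  connection.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part combines Proposition~\ref{p:monodromy} and
Theorem~\ref{t:flat}.  In the second, for ``only if'' take $Y'$ to be the
toric variety of Proposition~\ref{p:frames}(3).  For ``if'', apply
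Theorem~\ref{t:flat} to $E'$ and then Proposition~\ref{p:frames} to the
pullback of the resulting toric bundle.
\end{proof}

\section{Jets and Frobenius pullbacks} \label{s:jets}

The proof of Theorem~\ref{t:flat} uses parallel transport to infinite order.
In this section, where $K$ has any characteristic, we show that for a
suitable embedding a bounded order is enough.  Let $I$ be the ideal sheaf of
the diagonal $\Delta \subseteq Y \times Y$, so that $J^kE =
\pr_{1*}(\pr_2^*E/I^{k+1}\pr_2^*E)$.

\begin{theorem} \label{t:jets}
Let $E$ be a vector bundle on $Y$, and let $k=9n^3$.  There are a transverse
embedding $Y \subseteq \PP^s$ and a toric vector bundle $\mathcal V$ on
$\PP^s$ such that $J^kE \rightarrow E$ factors through $\mathcal V|_Y$.
\end{theorem}

Throughout the section we set $F = J^kE$ and $H = \pr_1^*F^\vee \otimes
\pr_2^*E$.  The identity of $F$ corresponds to a section
\begin{equation} \label{eqtn:gamma}
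\gamma \in H^0(Y \times Y, H/I^{k+1}H)
\end{equation}
whose restriction to $\Delta$ is the projection $u \colon F \rightarrow E$.
We fix a very ample line bundle $L$ with
\begin{equation} \label{eqtn:L}
H^i(Y,E \otimes L^m) = H^i(Y,F^\vee \otimes L^m) = 0 \quad \text{for all }
i,m \geq 1.
\end{equation}

Suppose that $f_0,\dots,f_s \in H^0(Y,L)$, not necessarily linearly
independent, define a transverse embedding into $\PP^s$.  We use coordinates
$t_0=1,t_1,\dots,t_s$ on $T$.  On $G$ there is an isomorphism $\beta^*L
\cong \alpha^*L$ under which
\begin{equation} \label{eqtn:ti}
\beta^*f_i = t_i\, \alpha^*f_i \quad \text{for } 0 \leq i \leq s.
\end{equation}
We write $L$ for this line bundle on $G$ as well.  The map $b =
(\alpha,\beta) \colon G \rightarrow Y \times Y$ is affine, because $G$ is
closed in $T \times Y \times Y$.

\subsection{Sections of a negative line bundle}

\begin{lemma} \label{l:cramer}
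The sections $f_0,\dots,f_s$ can be chosen so that the embedding is
transverse, and so that there are finitely many morphisms $L \rightarrow
\cO_G$ that vanish on $\varepsilon(Y)$ and whose images generate an ideal
containing $I^n\cO_G$.
\end{lemma}

\begin{proof}
A {\em block} consists of $g_0,\dots,g_n \in H^0(Y,L)$ together with $n$
linear combinations $h_j = \sum_a c_{ja}g_a$, where $1 \leq j \leq n$ and
$c_{ja} \in K$.  Blocks are parameterized by an affine space.  We take the
$f_i$ to be the sections in a large number of general blocks.  They span
$H^0(Y,L)$, so they define an embedding.  Any $n+1$ of them form a general
point of $H^0(Y,L)^{n+1}$, since any $n+1$ sections in a general block are
obtained from the $g_a$ by an invertible matrix.  By Bertini's theorem the
embedding is transverse.

Fix one block, and write $\tau_a$ and $\tau'_j$ for the coordinates of $T$
belonging to $g_a$ and $h_j$.  From \eqref{eqtn:ti} we get
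\[ \sum_{a=0}^n c_{ja}(\tau_a - \tau'_j)\, \alpha^*g_a = 0 \quad \text{on }
G, \text{ for } 1 \leq j \leq n. \]
Let $m_a$ be $(-1)^a$ times the minor of the $n \times (n+1)$ matrix
$(c_{ja}(\tau_a-\tau'_j))$ that omits column $a$.  By Cramer's rule $m_a\,
\alpha^*g_{a'} = m_{a'}\, \alpha^*g_a$.  The $g_a$ have no common zero, so
there is a morphism $\sigma \colon L \rightarrow \cO_G$ with
$\sigma(\alpha^*g_a) = m_a$ for all $a$.  It vanishes at $t=1$.

Let $U \subseteq Y \times Y$ be the set of $(y,x)$ such that no section of
the block vanishes at $y$ or $x$.  Put $\xi_a = g_a/g_0$ and $\zeta_j =
h_j/g_0$.  On $b^{-1}(U)$ we have $\tau_a/\tau_0 = \xi_a(x)/\xi_a(y)$ and
$\tau'_j/\tau_0 = \zeta_j(x)/\zeta_j(y)$.  The image of $\sigma$ is generated
there by $m_0 = \tau_0^n\, b^*\delta$, where
\[ \delta = \det \left( c_{ja} \left( \frac{\xi_a(x)}{\xi_a(y)} -
\frac{\zeta_j(x)}{\zeta_j(y)} \right) \right)_{1 \leq j,a \leq n} \in
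H^0(U,I^n). \]
Call $z \in Y \times Y$ {\em good} if the stalk $I^n_z$ is generated by the
functions $\delta$ of those blocks with $z \in U$.  The good points form an
open set, and it suffices to make every point good.

We claim that a given closed point $z=(y,x)$ is good for $N_0 =
\binom{2n-1}{n}$ general blocks.  By Nakayama's lemma this is an open
condition on the blocks, so one example is enough.  If $h_j = g_0+g_j$ for
all $j$, the matrix is diagonal and
\[ \delta = \prod_{j=1}^n \frac{\xi_j(x)-\xi_j(y)}{\xi_j(y)(1+\xi_j(y))}. \]
Choose $g_0$ not vanishing at $x$ or $y$.  Adding constants to the $\xi_j$
ensures that $z \in U$.  If $x \neq y$ we can choose each $\xi_j$ to
separate $x$ and $y$, since $L$ is very ample, and then $\delta$ is a unit.
If $x=y$ we can prescribe the differentials of the $\xi_j$ at $y$.  We then
obtain, up to nonzero scalars, all $N_0$ monomials of degree $n$ in a basis
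of the cotangent space.  These span the fiber of $I^n$ at $z$.  This proves
the claim.

Now choose the blocks successively, $N_0$ at a time.  Applying the claim to
one point in each component of the set of points that are not yet good
lowers the dimension of that set.  After $2n+1$ rounds it is empty.
\end{proof}

\subsection{Two vanishing results}

The bound in the next lemma does not depend on $s$.

\begin{lemma} \label{l:vanishing}
For the embedding of Lemma~\ref{l:cramer} we have $H^i(G, b^*H \otimes L^j)
= 0$ for all $i \geq 1$ and $j \geq 2n+1$.
\end{lemma}

\begin{proof}
The map $\pi = (f_0 : \dots : f_n) \colon Y \rightarrow \PP^n$ is finite and
flat.  Let
\[ G_0 = \{ (t,y,x) \in T \times Y \times Y : \pi(x) = t\,\pi(y) \}, \]
and continue to write $H$ and $L$ for the pullbacks to $G_0$ of $H$ and
$\pr_1^*L$.  The map $(t,y,x) \mapsto (t,\pi(y))$ presents $G_0$ as the
fiber product of two finite flat covers of $T \times \PP^n$.  So $G_0$ is
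Cohen--Macaulay of pure dimension $n+s$, and the pushforward of $H$ is a
vector bundle whose restriction to $\{t\} \times \PP^n$ is $\pi_*(F^\vee)
\otimes t^*\pi_*E$.

By \eqref{eqtn:L} both factors are $(n+1)$-regular.  Regularity is
subadditive for tensor products of vector bundles on $\PP^n$; see
\cite[Proposition 1.8.9]{Laz}, whose proof works in any characteristic.  So
the product is $(2n+2)$-regular.  Since $T$ is affine, cohomology and base
change gives
\begin{equation} \label{eqtn:regular}
H^i(G_0, H \otimes L^m) = 0 \quad \text{for } i \geq 1 \text{ and } m \geq
2n+2-i.
\end{equation}

On $G_0$ the two pullbacks of $L$ are identified so that \eqref{eqtn:ti}
holds for $i \leq n$.  The remaining equations in \eqref{eqtn:ti} are $s-n$
sections of $L$ with zero scheme $G$.  As $\dim G = 2n$, they form a regular
sequence.  Their Koszul complex resolves $\cO_G$, and its term in degree
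$-a$ is a sum of copies of $L^{-a}$.  It therefore suffices that
$H^{i+a}(G_0, H \otimes L^{j-a}) = 0$ for all $a \geq 0$.  This holds by
\eqref{eqtn:regular}.
\end{proof}

The second result is a form of the usual ghost lemma.  It takes place in the
derived category of quasicoherent sheaves on $Y \times Y$.

\begin{lemma} \label{l:ghost}
Let $Q$ be a bounded complex in degrees $\leq 0$ whose cohomology sheaves
are annihilated by $I^m$.  Then every morphism $\cO \rightarrow Q$ factors
through $\cO/I^c$, where $c = (2n+1)m + 2n(n-1)$.
\end{lemma}

\begin{proof}
Let $P_i$ be the $i$th derived tensor power of $I^m$, with its natural map to
$\cO$.  We first show by induction that $P_i \rightarrow \cO \rightarrow Q$
factors through the truncation $\tau^{\leq -i}Q$.  Given such a
factorization, let $S$ be the cohomology sheaf of $Q$ in degree $-i$.  The
composite
\[ P_{i+1} = I^m \Lotimes P_i \rightarrow P_i \rightarrow \tau^{\leq -i}Q
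\rightarrow S[i] \]
factors through the multiplication map $I^m \Lotimes S[i] \rightarrow S[i]$.
A morphism from a complex in degrees $\leq 0$ to a sheaf is determined by
its effect on cohomology in degree zero.  So the multiplication map is zero,
and $P_{i+1} \rightarrow \tau^{\leq -i}Q$ lifts to $\tau^{\leq -i-1}Q$.

Next let $\rho$ be the blow-up of $Y \times Y$ along $\Delta$, with
exceptional divisor $Z$.  We have $R\rho_*\cO(-aZ) = I^a$ for $a \geq 0$,
and the relative canonical divisor is $(n-1)Z$.  The unit of Grothendieck
duality is thus a morphism $\cO(-mZ) \rightarrow L\rho^*I^m \otimes
\cO((n-1)Z)$.  Twisting by $\cO(-(a+n-1)Z)$ and pushing forward gives
\[ I^{a+m+n-1} \rightarrow I^m \Lotimes I^a, \]
which is the identity away from $\Delta$.  Iterating, we get $I^c
\rightarrow P_{2n+1}$.  Its composite with $P_{2n+1} \rightarrow \cO$ is a
map of sheaves that agrees with the inclusion away from $\Delta$, so it is
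the inclusion.

It follows that $I^c \rightarrow \cO \rightarrow Q$ factors through
$\tau^{\leq -2n-1}Q$.  On a smooth projective variety of dimension $2n$, the
groups $\Ext^i$ from a coherent to a quasicoherent sheaf vanish for $i>2n$.
Hence $I^c \rightarrow Q$ is zero, as required.
\end{proof}

\subsection{The factorization}

\begin{proof}[Proof of Theorem~\ref{t:jets}]
Use the embedding of Lemma~\ref{l:cramer}.  The products of $2n+1$ of the
morphisms $L \rightarrow \cO_G$ constructed there are morphisms $L^{2n+1}
\rightarrow \cO_G$.  Let $K^\bullet$ be their Koszul complex.  Then $K^0 =
\cO_G$, and $K^{-a}$ is a sum of copies of $L^{(2n+1)a}$.  By
Lemma~\ref{l:vanishing} we have $H^a(G,b^*H \otimes K^{-a}) = 0$ for $a \geq
1$, so the map to hypercohomology
\begin{equation} \label{eqtn:surjective}
H^0(G,b^*H) \rightarrow \mathbb H^0(G, b^*H \otimes K^\bullet)
\end{equation}
is surjective.  Our morphisms vanish on $\varepsilon(Y)$, so the restriction
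map $\cO_G \rightarrow \varepsilon_*\cO_Y$ factors through $K^\bullet$.

The cohomology of $K^\bullet$ is annihilated by the ideal that our morphisms
generate, and this ideal contains $I^m\cO_G$ for $m = n(2n+1)$.  Since $b$
is affine, Lemma~\ref{l:ghost} applies to $Q = b_*K^\bullet$.  Here $c =
4n^3+6n^2-n \leq k$.  So the natural map $\cO \rightarrow Q$ factors through
a morphism $\psi \colon \cO/I^{k+1} \rightarrow Q$.  The composite of $\psi$
with $Q \rightarrow \cO_\Delta$ is a map of sheaves that takes $1$ to $1$,
so it is restriction to $\Delta$.

Tensor $\psi$ with $H$ and apply it to the section $\gamma$ of
\eqref{eqtn:gamma}.  We obtain a class in $\mathbb H^0(G, b^*H \otimes
K^\bullet)$ whose restriction to $\varepsilon(Y)$ is $u$.  A preimage under
\eqref{eqtn:surjective} is a morphism $\kappa \colon \alpha^*F \rightarrow
\beta^*E$ with $\varepsilon^*\kappa = u$.  Proposition~\ref{p:criterion}
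completes the proof.
\end{proof}

\begin{corollary} \label{c:frob}
Let $K$ have characteristic $p>0$.
\begin{enumerate}
\item If $p^e > 9n^3$, then for every vector bundle $E$ on $Y$ the pullback
  $\Fr^{e*}E$ is a direct summand of a transversely tropicalizable bundle.
\item If $E$ is a vector bundle on any projective variety, possibly
  singular, then $\Fr^{e*}E$ is a direct summand of a tropicalizable bundle
  for all $e \gg 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Set $q=p^e$ and $E' = \Fr^{e*}E$.  For a local function $f$ on $Y$ we have
$f(x)^q - f(y)^q = (f(x)-f(y))^q \in I^q$.  So $\Fr^e \circ \pr_1$ and $\Fr^e
\circ \pr_2$ agree on the subscheme defined by $I^q$.  The resulting
isomorphism between the two pullbacks of $E'$ is the identity on $\Delta$,
and so splits $J^{q-1}E' \rightarrow E'$.  As $q-1 \geq k$, the projection
$J^kE' \rightarrow E'$ splits too.  By Theorem~\ref{t:jets} the identity of
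$E'$ factors through a transversely tropicalizable bundle.

For the second part choose a very ample $A$ such that $E \otimes A$ is
globally generated, and so is the pullback of the universal quotient bundle
on a Grassmannian.  The first part applies to that bundle.  Thus for $e \gg
0$ the bundle $\Fr^{e*}E \otimes A^q$ is a summand of $\phi^*\mathcal V$,
for a morphism $\phi$ to some $\PP^s$ and a toric bundle $\mathcal V$.  Now
use $\phi$ and $A$ to embed the variety into $\PP^s \times \PP^N$, and
restrict $\mathcal V \boxtimes \cO(-q)$.
\end{proof}

\section{Bundles that are not tropicalizable} \label{s:negative}

In this section we finish the proof of
Theorem~\ref{t:second}\eqref{i:negative}.  We take $K=\CC$, except in
Remark~\ref{r:frobneeded}.  Both constructions use the fact that the
residues of a frame are globally defined endomorphisms.

\subsection{Surfaces}

\begin{lemma} \label{l:notci}
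Let $Y$ be a surface and $y \in Y$.  There is a local complete intersection
subscheme $Z$ supported at $y$ that is not the scheme-theoretic intersection
of two effective divisors on $Y$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal at $y$.  Consider ideals $(f,g)$,
where $f$ and $g$ have order four and coprime initial forms.  In local
coordinates, the image of such an ideal modulo $\mathfrak m^6$ is given by
the pencil $\Lambda \subseteq \mathfrak m^4/\mathfrak m^5$ of initial forms
together with an arbitrary linear map from $\Lambda$ to the two-dimensional
space $(\mathfrak m^5/\mathfrak m^6)/\mathfrak m\Lambda$.  These data form
an irreducible variety of dimension $6+4=10$.  We show that those coming
from intersections $Z = D \cap D'$ lie in a countable union of proper closed
subsets.

The initial forms of $D$ and $D'$ are a basis of $\Lambda$, so their strict
transforms on the blow-up of $Y$ at $y$ are disjoint.  An irreducible curve
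$C$ on the blow-up has $h^0(\cO_C(C)) = 0$ if $C^2<0$, and $h^0(\cO_C(C))
\leq 1$ if $C^2=0$.  So there are countably many curves of the first kind,
and those of the second kind lie in countably many families of dimension at
most one.

Suppose that one of the strict transforms has a component with positive
self-intersection.  By the Hodge index theorem all components of the other
have negative self-intersection.  Then $\Lambda$ contains one of countably
many fixed quartics, and each of these is a proper closed condition.
Otherwise all components have self-intersection at most zero.  At most eight
components of $D+D'$ pass through $y$, so the germs of $D$ and $D'$ vary in
countably many families of dimension at most $8<10$.
\end{proof}

\begin{theorem} \label{t:surfaces}
Every smooth complex projective surface $Y$ has a vector bundle of rank two
that is not tropicalizable.
\end{theorem}

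\begin{proof}
Take $Z$ as in Lemma~\ref{l:notci}, and an ample line bundle $A$ with
$H^2(Y,A) = 0$ and $H^0(Y,\Omega^1_Y \otimes A^{-1}) = 0$.  By the first
vanishing, some class in $\Ext^1(I_Z,A)$ generates the local Ext sheaf.
Serre's construction \cite[Chapter I, \S 5]{OSS} then gives an extension
\[ 0 \rightarrow A \rightarrow E \rightarrow I_Z \rightarrow 0 \]
in which $E$ is locally free and $Z$ is the zero scheme of $A \rightarrow E$.

Suppose that $E$ has a frame $V$.  Restricting $\nabla_V$ to $A$ and
projecting to $I_Z \subseteq \cO_Y$ gives a rational section of $\Omega^1_Y
\otimes A^{-1}$.  By Lemma~\ref{l:residue} it has at most a logarithmic pole
along each irreducible curve $C$, and its residue is a morphism $A|_C
\rightarrow \cO_C$ on all of $C$.  This is zero because $A$ is ample.  So the
section is regular, and hence zero.  Thus the line $A_\eta \subseteq V
\otimes \CC(Y)$ is stable under $\nabla_V$, which forces it to be spanned by
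some $v \in V$.

For a line $\ell \subseteq V$ define the effective divisor
\[ D_\ell = \sum_C \Big( \ord_C \ell - \min_{w \in V} \ord_C w \Big)\, C. \]
Near any point of $Y$ there are a basis $v_1,v_2$ of $V$ and a basis
$e_1,e_2$ of $E$ with $v_i = h\,h_ie_i$, where $h$ is a rational function
and $h_1,h_2$ are regular and coprime.  There $h_i$ is an equation for
$D_{\langle v_i \rangle}$, and no other $D_\ell$ passes through the point.
Write $v = c_1v_1+c_2v_2$, and recall that $A$ is saturated in $E$.  If
$c_1c_2 = 0$, then $A$ is locally generated by $e_1$ or $e_2$.  Otherwise it
is generated by $c_1h_1e_1+c_2h_2e_2$, and $Z$ is locally defined by
$(h_1,h_2)$.

At $y$ we must be in the second case.  So there are distinct lines
$\ell_1,\ell_2$ not containing $v$ with $Z = D_{\ell_1} \cap D_{\ell_2}$
near $y$.  At any point of $D_{\ell_1} \cap D_{\ell_2}$ the local basis
$v_1,v_2$ spans these same two lines, so that point lies in $Z$.  Hence $Z =
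D_{\ell_1} \cap D_{\ell_2}$, contrary to the choice of $Z$.
\end{proof}

On $\PP^2$, for example, Chern classes give no obstruction, so this failure
is not explained by Brion's observation.

\subsection{Higher dimensions}

Now let $n \geq 3$.  Fix a finite morphism $\pi \colon Y \rightarrow \PP^n$
and an integer $m \geq n+2$.  Let $\Phi$ be a general $2 \times m$ matrix of
forms of degree $d \gg 0$ on $\PP^n$.  It has rank two everywhere, since
matrices of smaller rank have codimension $m-1>n$.  The reducible forms have
codimension $\binom{n+d-1}{n-1}-n$, which tends to infinity with $d$.  So
the entries of $\Phi$ are linearly independent, and every nonzero form in
their span is irreducible.  Set $L = \pi^*\cO(d)$, and define a vector
bundle $E$ by
\begin{equation} \label{eqtn:kernel}
0 \rightarrow E \rightarrow \cO_Y^{\oplus m} \xrightarrow{\ \Phi\ }
L^{\oplus 2} \rightarrow 0.
\end{equation}

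\begin{lemma} \label{l:simple}
For every prime divisor $C \subseteq Y$, every endomorphism of $E|_C$ is a
scalar.
\end{lemma}

\begin{proof}
We may pull back to the normalization $\widetilde C$.  Mumford's vanishing
theorem \cite[Theorem 2]{Mum} says that the inverse of an ample line bundle
on a normal complex projective variety of dimension at least two has no
$H^1$.  Thus $H^1(\widetilde C, L^{-1}) = 0$, and an endomorphism of $E$ on
$\widetilde C$ extends to an endomorphism of the pullback of
\eqref{eqtn:kernel}.  This is a pair of constant matrices $P$ and $Q$, of
sizes $2$ and $m$, such that $P\Phi - \Phi Q$ vanishes on $C$.

The nonzero entries of $P\Phi-\Phi Q$ are irreducible forms vanishing on the
hypersurface $\pi(C)$, so they are proportional.  As the entries of $\Phi$
are linearly independent, the linear map $\theta \colon M \mapsto PM-MQ$ on
$2 \times m$ matrices has rank at most one.  For a column $a$ and a row $a'$
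we have $\theta(aa') = (Pa)a' - a(a'Q)$.  If $P$ is not a scalar, choose $a$
with $a$ and $Pa$ independent.  Then $a' \mapsto \theta(aa')$ is injective,
so $\theta$ has rank at least $m$.  In the same way $\theta$ has rank at
least two if $Q$ is not a scalar.  So $Q$ is a scalar, and so is its
restriction to $E$.
\end{proof}

\begin{theorem} \label{t:higher}
The bundle $E$ of \eqref{eqtn:kernel} is not a direct summand of a
tropicalizable bundle.
\end{theorem}

\begin{proof}
Suppose that $E$ is a summand of a bundle with a frame $V$.  Composing
$\nabla_V$ with the inclusion of $E$ and the projection to $E$ gives a
connection on $E_\eta$.  By Lemma~\ref{l:residue} it has a logarithmic pole
along each prime divisor $C$, with residue an endomorphism of $E|_C$.  By
Lemma~\ref{l:simple} all these residues are scalars.  The induced connection
on $E \otimes E^\vee$ therefore has zero residues.  It is regular in
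codimension one, and hence everywhere.

A bundle with a holomorphic connection on a compact K\"ahler manifold has
vanishing rational Chern classes \cite{Ati}.  But with $\lambda = c_1(L)$ we
have $\ch(E) = m - 2e^{\lambda}$, so
\[ \ch_2(E \otimes E^\vee) = -2m\lambda^2 \neq 0. \qedhere \]
\end{proof}

\begin{remark} \label{r:frobneeded}
Theorem~\ref{t:higher} also holds for $Y = \PP^n$, with $\pi$ the identity,
in odd characteristic $p$ when $m$ and $d$ are prime to $p$.  In this case
$H^1(C,L^{-1})=0$ on the hypersurface $C$ itself, so Lemma~\ref{l:simple}
remains true.  A connection on $E \otimes E^\vee$ would make its Atiyah
class vanish, and with it the class $c_1^2-2c_2 = -4m\lambda^2$ in
$H^2(\PP^n,\Omega^2)$, which is nonzero.  So Frobenius cannot be omitted
from Theorem~\ref{t:main}\eqref{i:frob}.
\end{remark}

We have not tried to optimize the constant $9n^3$, and
Theorem~\ref{t:surfaces} says nothing about summands.  This leaves the
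following open.

\begin{question}
What is the smallest $k=k(n)$ for which Theorem~\ref{t:jets} holds?  On
which complex surfaces is every vector bundle a direct summand of a
tropicalizable bundle?
\end{question}

\end{document}
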